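\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\calclayout

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\st}{\preceq_{\mathrm{st}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The FKG inequality and stochastic monotonicity for SLE and multiple SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Curves joining two boundary points of a planar domain are partially ordered from left to right.
We prove that the Schramm--Loewner evolution SLE$(\kappa)$ satisfies the FKG inequality for this order for every $\kappa\in(0,4]$. This includes the range $\kappa<8/3$, where the construction from a Brownian loop soup is unavailable.
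The inequality also holds for the multiple SLE driven by Dyson's Brownian motions, for the rainbow multiple SLE, and for the pair of outer boundaries of SLE$(\kappa)$ with $\kappa\in(4,8)$.
We further show that the Dyson-driven curves depend monotonically on (i) their starting points, (ii) an arbitrary adapted drift added to the driving processes, and (iii) the domain.
The proofs rest on a comparison principle in imaginary geometry: adding a non-negative, not necessarily constant, function to a Gaussian free field moves its flow lines to the left.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Backgrounds}
Let $\bH$ be the upper half plane, $\kappa\in(0,4]$ and $N\geq1$. Given real numbers $X_1<\dots<X_N$, consider the system
\begin{equation}
\label{eq:Dyson}
	\frac{d}{dt}g_t(z)=\sum_{i=1}^N\frac{2}{g_t(z)-X^{(i)}_t},\qquad
	dX^{(i)}_t=\sqrt{\kappa}\,dB^{(i)}_t+\sum_{j\neq i}\frac{4\,dt}{X^{(i)}_t-X^{(j)}_t},
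\end{equation}
with $g_0(z)=z$ and $X^{(i)}_0=X_i$, where the $B^{(i)}$ are independent standard Brownian motions.
For $N=1$ this is Schramm's SLE$(\kappa)$ \cite{Sch00}. For general $N$ it is the multiple SLE of \cite{Car03,BBK05}, driven by a time change of Dyson's Brownian motions of parameter $8/\kappa$.
Katori and Koshida \cite{KK21} proved that (\ref{eq:Dyson}) generates $N$ disjoint simple curves tending to infinity, by identifying them with flow lines of a single Gaussian free field (GFF).
We call these curves the $N$-SLE$(\kappa)$ started at $X=(X_1,\dots,X_N)$.

Two order-theoretic tools are used throughout statistical mechanics. One is the FKG inequality \cite{FKG71}, which says that increasing observables are positively correlated. The other is monotonicity in the boundary conditions.
For ensembles of non-colliding Brownian paths, the latter takes the form of the monotone couplings of Corwin and Hammond \cite{CH14}, on which the theory of Gibbsian line ensembles is built.
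Dyson's Brownian motions themselves obey a comparison theorem \cite[Lemma 4.3.6]{AGZ10}.
That theorem does not order the curves, however, because the position of a Loewner curve depends on the whole history of its driving function through a nonlinear flow.

For SLE, these tools have been available through additional structure, which exists only for some values of $\kappa$.
When $\kappa\in[8/3,4]$, Werner and Wu \cite{WW13} realize SLE$(\kappa)$ as the boundary of a set built from Poisson processes of Brownian loops and excursions. The FKG inequality and domain monotonicity for one curve can be read off from this construction.
For isolated values of $\kappa$, one can appeal to a monotone lattice model.
When $\kappa<8/3$ the loop intensity would be negative, and, to our knowledge, it has remained open whether either property holds throughout this range.

\subsection{Problem setting}
By a \emph{chord} we mean a simple curve $\eta$ in $\overline{\bH}$ from a point $x\in\bR$ to $\infty$ whose intersection with $\bR$ has empty interior.
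Let $L(\eta)$ and $R(\eta)$ be the unions of the components of $\bH\setminus\eta$ that border on an interval of $(-\infty,x)$ and of $(x,\infty)$, respectively.
We say that $\eta$ \emph{lies to the left of} $\wt\eta$, and write $\eta\preceq\wt\eta$, if $L(\eta)\subset L(\wt\eta)$. This is equivalent to $R(\wt\eta)\subset R(\eta)$.
Tuples of chords are ordered componentwise, and the order is carried to other domains by conformal maps.

A random tuple $\underline\eta$ is \emph{positively associated} if
\begin{equation*}
	\bE[F(\underline\eta)G(\underline\eta)]\geq\bE[F(\underline\eta)]\,\bE[G(\underline\eta)]
\end{equation*}
for all bounded measurable increasing $F$ and $G$.
We write $\underline\eta\st\wt{\underline\eta}$ if the two tuples can be coupled so that $\underline\eta\preceq\wt{\underline\eta}$ almost surely.

We also consider the \emph{rainbow multiple SLE}. Let $x_1,\dots,x_N,y_N,\dots,y_1$ be distinct points in counterclockwise order on the boundary of a Jordan domain, and let $\kappa\leq4$.
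There is a unique law on disjoint simple curves from $x_i$ to $y_i$, $i=1,\dots,N$, under which each curve, given the others, is an SLE$(\kappa)$ in the domain that they leave for it (\cite{KL07} and \cite[Theorem 1.2]{BPW21}).

Our first result is the FKG inequality.

\begin{thm}
\label{thm:FKG}
The following are positively associated:
\begin{enumerate}
\item the $N$-SLE$(\kappa)$, for $\kappa\in(0,4]$, $N\geq1$ and any starting points; in particular, SLE$(\kappa)$ itself,
\item the pair formed by the left and right outer boundaries of SLE$(\kappa)$, for $\kappa\in(4,8)$,
\item the rainbow multiple SLE, for $\kappa\in(0,4]$ and $N\geq1$.
\end{enumerate}
\end{thm}

For example, (1) and Schramm's formula \cite{Sch01} show that an SLE$(\kappa)$ curve $\eta$ from $0$ to $\infty$ with $\kappa\le4$ satisfies
\begin{equation*}
	\bP[z_1,\dots,z_k\in L(\eta)]\geq\prod_{j=1}^k\frac{\int_0^{\arg z_j}(\sin\theta)^{8/\kappa-2}d\theta}{\int_0^{\pi}(\sin\theta)^{8/\kappa-2}d\theta},\qquad z_1,\dots,z_k\in\bH.
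\end{equation*}

Our second result is monotonicity in the data.

\begin{thm}
\label{thm:mono}
Let $\kappa\in(0,4]$, and let $\underline\eta$ be the $N$-SLE$(\kappa)$ started at $X$. Then $\underline\eta\st\wt{\underline\eta}$ in each of the following cases.
\begin{enumerate}
\item $\wt{\underline\eta}$ is the $N$-SLE$(\kappa)$ started at $\wt X$, where $X_i\leq\wt X_i$ for all $i$.
\item $\wt{\underline\eta}$ is generated by (\ref{eq:Dyson}), started at $X$, with an extra term $a^{(i)}_tdt$ in the equation for each $X^{(i)}$. Here the $a^{(i)}$ are non-negative, continuous and adapted, and we assume that the particles never collide and that the curves tend to infinity.
\item $\wt{\underline\eta}$ is the $N$-SLE$(\kappa)$ in $\bH\setminus A$ from $X$ to $\infty$, where $A$ is a compact $\bH$-hull with $\overline A\cap\bR\subset(-\infty,X_1)$.
\end{enumerate}
\end{thm}

\begin{rem}
Parts (1) and (3) are the counterparts for SLE of the two monotone couplings in \cite{CH14}.
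In (2), the curves exist by local absolute continuity, as explained below. We do not claim that they are ordered when the two systems are driven by the same Brownian motions.
\end{rem}

\subsection{Strategy}
We take two ideas from \cite{KK21}. The first is that a statement about (\ref{eq:Dyson}) can be proved for flow lines of a GFF and then carried back to the Loewner chain. The second is that the conditional mean of the field, being a martingale, constrains the motion of the tip of a curve.
In \cite{KK21} this martingale identifies the driving processes exactly. Here we use it as an inequality, in a domain where the boundary data are only known to be bounded and measurable.

For $\kappa>0$, put $\lambda=\pi/\sqrt\kappa$ and $\chi=2/\sqrt\kappa-\sqrt\kappa/2$.
Let $H$ be the zero-boundary GFF on $\bH$. Let $b\colon\bR\to\bR$ be piecewise constant with finitely many jumps, and let $\fh^b$ be its bounded harmonic extension.
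Given $x\in\bR$, define the \emph{weight} $\rho$ by
\begin{equation*}
	b(y)=-\lambda(1+\rho(y))\quad\text{for }y<x,\qquad b(y)=\lambda(1+\rho(y))\quad\text{for }y>x.
\end{equation*}
We call $(b,x)$ \emph{admissible} if $\rho>-2$ everywhere.
The field $H+\fh^b$ then determines a curve $\eta_{b,x}[H]$, its flow line from $x$ (see Sect.~\ref{sect:prelim}).
Translation by $\varphi\in C_0^\infty(\bH)$ preserves the null sets of $H$, so $\eta_{b,x}[H+\varphi]$ is also defined almost surely.

For $\kappa\leq4$, we call an admissible pair \emph{left-regular} if $\rho\geq\kappa/2-2$ and $\rho>-\kappa/2$ on $(-\infty,x)$. It is \emph{right-regular} if the same holds on $(x,\infty)$.
A pair with non-negative weight has both properties.

The result of \cite{KK21} that we need (Theorem 1.3 and Lemmas 1.6 and 1.7 there) is that the $N$-SLE$(\kappa)$ started at $X$ has the law of $\big(\eta_{b_i,X_i}[H]\big)_{i=1}^N$, where
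\begin{equation}
\label{eq:KK}
	\fh^{b_i}=(2(N-i)+1)\lambda-\frac{2}{\sqrt\kappa}\sum_{j=1}^N\arg(\cdot-X_j).
\end{equation}
The corresponding weights take values in $\{0,2,4,\dots\}$. The proof now has two steps.

\subsubsection*{Step 1}
We show that a flow line is a monotone function of the field.

\begin{prop}
\label{prop:comparison}
Let $\kappa\in(0,4]$, let $(b,x)$ and $(\wt b,\wt x)$ be admissible with $\wt x\leq x$, and let $\varphi\in C^\infty_0(\bH)$. Suppose that
\begin{equation*}
	f:=\fh^{\wt b}-\fh^b+\varphi\geq0\quad\text{on }\bH,
\end{equation*}
and that $(b,x)$ is left-regular or $(\wt b,\wt x)$ is right-regular. Then, almost surely,
$\eta_{\wt b,\wt x}[H+\varphi]\preceq\eta_{b,x}[H]$.
\end{prop}

When $f$ is constant, this is the ordering of flow lines by angle due to Miller and Sheffield \cite[Theorem 1.5]{MS16}. When $\kappa=4$ and $f$ is harmonic, it follows from the work of Powell and Wu \cite{PW17}.
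Like these authors, and following Schramm and Sheffield \cite{SS13}, we test one curve against a dual curve drawn from the target point.
What is needed beyond \cite{MS16} is a treatment of non-constant $f$. Along the first curve, such an $f$ produces boundary data that are not piecewise constant, so the dual curve is no longer an SLE$(\kappa,\underline\rho)$.

\subsubsection*{Step 2}
We turn this pathwise statement into statements about laws, by means of two lemmas.
The first is a continuum form of Pitt's theorem \cite{Pit82}, for which we include the semigroup proof (cf.\ \cite{HP91}).

\begin{lem}
\label{lem:Pitt}
Let $F$ and $G$ be bounded measurable functions of $H$. Suppose that, for each non-negative $\varphi\in C_0^\infty(\bH)$, almost surely $F(H+\varphi)\geq F(H)$ and $G(H+\varphi)\geq G(H)$. Then $\Cov(F,G)\geq0$.
\end{lem}

The second lemma concerns the system
\begin{equation}
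\label{eq:drifted}
\begin{aligned}
	\frac{d}{dt}g_t(z)&=\sum_{i=1}^N\frac{2s^{(i)}_t}{g_t(z)-X^{(i)}_t},\\
	dX^{(i)}_t&=\sqrt{\kappa s^{(i)}_t}\,dB^{(i)}_t+\sum_{j\neq i}\frac{2(s^{(i)}_t+s^{(j)}_t)}{X^{(i)}_t-X^{(j)}_t}dt+a^{(i)}_tdt .
\end{aligned}
\end{equation}
We allow two schedules. Under the \emph{common clock}, all $s^{(i)}_t$ equal $1$. Under the \emph{alternating clock}, $s^{(i)}_t=1$ if $\lfloor t\rfloor\equiv i$ modulo $N$, and $s^{(i)}_t=0$ otherwise.

\begin{lem}
\label{lem:drift}
Let $\kappa\in(0,4]$, and let the $a^{(i)}$ be non-negative, adapted and locally bounded.
Suppose that a solution of (\ref{eq:drifted}) started at $X$, under either schedule, has no collisions and generates disjoint simple curves $\wt{\underline\eta}$. Suppose also that these curves stay in $\bH$ after time zero, tend to infinity, and almost surely miss any given point of $\bH$.
Then the $N$-SLE$(\kappa)$ started at $X$ satisfies $\underline\eta\st\wt{\underline\eta}$.
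\end{lem}

Four of the six assertions follow at once.

\begin{proof}[Proof of Theorem \ref{thm:FKG} (1), (2) and Theorem \ref{thm:mono} (1), (2)]
Apply Proposition \ref{prop:comparison} with $(\wt b,\wt x)=(b,x)$. It shows that every left- or right-regular flow line moves to the left when a non-negative $\varphi$ is added to $H$.
By Lemma \ref{lem:Pitt}, applied to the negatives of two increasing functionals, any finite family of such flow lines built from the same $H$ is positively associated.
In view of (\ref{eq:KK}), this proves Theorem \ref{thm:FKG} (1).

Next let $\kappa'\in(4,8)$ and $\kappa=16/\kappa'\in(2,4)$.
By \cite[Theorem 1.4]{MS16}, the two outer boundaries of an SLE$(\kappa')$ from $\infty$ to $0$ are flow lines from $0$ built from one $H$. Their weights to the left and right of $0$ are $(\kappa-4,\kappa/2-2)$ and $(\kappa/2-2,\kappa-4)$.
Since $\kappa>2$, the first is right-regular and the second is left-regular.
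The map $z\mapsto-1/z$ reverses the order and hence preserves positive association. This proves Theorem \ref{thm:FKG} (2).

The functions (\ref{eq:KK}) decrease when any $X_j$ increases. Thus Proposition \ref{prop:comparison} with $\varphi=0$ gives Theorem \ref{thm:mono} (1).

In Theorem \ref{thm:mono} (2), the drivers solve (\ref{eq:Dyson}) with $B^{(i)}$ replaced by $B^{(i)}+\kappa^{-1/2}\int_0^\cdot a^{(i)}_sds$. On each bounded time interval, the law of the latter process is absolutely continuous with respect to Wiener measure, by a localized Girsanov transformation.
Hence the chain generates disjoint simple curves in $\bH$ that miss any given point, and Lemma \ref{lem:drift} applies.
\end{proof}

Two restrictions should be pointed out. For $\kappa\in(4,8)$ we treat the outer boundaries only, and we prove nothing about the side on which the curve passes a point between them.
Also, Proposition \ref{prop:comparison} does not cover flow lines that touch the boundary on both sides.

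\subsection*{Organization}
Sect.~\ref{sect:prelim} collects the facts that we quote. Proposition \ref{prop:comparison} is proved in Sect.~\ref{sect:comparison}, and Lemmas \ref{lem:Pitt} and \ref{lem:drift} in Sect.~\ref{sect:lemmas}.
Sect.~\ref{sect:domains} proves part (3) of both theorems.

\section{Preliminaries}
\label{sect:prelim}
\subsection{Complex analysis}
For a compact $\bH$-hull $A$, let $g_A\colon\bH\setminus A\to\bH$ be the conformal map with $g_A(z)-z\to0$ at infinity.

\begin{lem}
\label{lem:convex}
If $\overline A\cap\bR\subset(-\infty,x)$, then $0<g_A'\leq1$ and $g_A''\geq0$ on $[x,\infty)$.
\end{lem}
\begin{proof}
The inverse $\psi=g_A^{-1}$ has the representation $\psi(w)=w+\int(y-w)^{-1}m(dy)$, where $m$ is a finite positive measure with compact support in $(-\infty,g_A(x))$.
Hence $\psi'\geq1$ and $\psi''\leq0$ on $[g_A(x),\infty)$.
\end{proof}

\subsection{GFF and flow lines}
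The Cameron--Martin space $\mathcal W$ of $H$ is the completion of $C_0^\infty(\bH)$ under $(u,v)_\nabla=\frac1{2\pi}\int\nabla u\cdot\nabla v$.

Fix $\kappa>0$. Let $\eta$ be a curve with Loewner maps $g_t$ and a continuous driving function, and let $b$ be bounded and measurable. Set
\begin{equation}
\label{eq:observable}
	\fh^b_t=U_t\circ g_t-\chi\arg g_t',
\end{equation}
where $\arg g_t'$ vanishes at infinity and $U_t$ is a bounded harmonic function on $\bH$. The boundary values of $U_t$ are $-\lambda$ on the image of the left side of $\eta[0,t]$, $\lambda$ on the image of its right side, and $b\circ g_t^{-1}$ elsewhere.
The boundary values that (\ref{eq:observable}) assigns along the curve are covariant under the change of coordinates $h\mapsto h\circ\psi-\chi\arg\psi'$; see \cite{Dub09a,MS16} or \cite[Proposition 3.3]{KK21}.

We use the following three facts. As in \cite{KK21}, we speak of flow lines for every value of $\kappa$.

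\smallskip
\noindent(F1) \emph{Coupling} (\cite{Dub09a}, \cite[Theorems 1.1--1.3]{MS16}, and \cite{SS13,WW17} for $\kappa=4$).
For admissible $(b,x)$, there is a continuous curve $\eta=\eta_{b,x}[H]$ from $x$ to $\infty$ that is a measurable function of $H$. It is an SLE$(\kappa,\underline\rho)$ with cumulative weights $\rho$.
For every stopping time $\tau$, the set $\eta[0,\tau]$ is local for $h=H+\fh^b$. Given this set, the restriction of $h$ to the unbounded component of its complement is a zero-boundary GFF plus $\fh^b_\tau$.
For $\kappa\leq4$, the curve is a chord.

\smallskip
\noindent(F2) \emph{Unions} (\cite[Sect.~3]{SS13}, \cite[Propositions 3.7 and 3.8]{MS16}).
Let $A_1$ and $A_2$ be curves attached to the boundary that are local sets determined by the field. Then $A_1\cup A_2$ is local.
The conditional means of the field given $A_1\cup A_2$ and given $A_1$ differ by a harmonic function that tends to zero at boundary points at positive distance from $A_2$. The same holds with the indices exchanged.

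\smallskip
\noindent(F3) \emph{Duality} (\cite[Theorem 1.4]{MS16}, and \cite{WW17} for $\kappa=4$).
Let $\kappa\leq4$ and $\kappa'=16/\kappa$. The constants attached to $\kappa'$ are $\lambda'=\lambda\kappa/4$ and $\chi'=-\chi$.
Let $(b,x)$ be admissible with $\rho>-\kappa/2$ on $(-\infty,x)$, and put $h=H+\fh^b$. Then the field
\begin{equation}
\label{eq:dual}
	w\mapsto-h(x-1/w)-2\chi\arg w+\pi\chi/2
\end{equation}
has admissible boundary data for $\kappa'$ and the starting point $0$.
Let $\eta'$ be the image of its $\kappa'$-flow line under $w\mapsto x-1/w$. Then $\eta'$ is a continuous curve from $\infty$ to $x$ that stays in the closure of $L(\eta_{b,x}[H])$.

\smallskip
In the terminology of \cite{MS16}, $\eta'$ is the counterflow line of $h+\pi\chi/2$, and $\eta_{b,x}[H]$ is its right boundary. For $\kappa=4$, it is the time reversal of $\eta_{b,x}[H]$.

\section{Comparison of flow lines}
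\label{sect:comparison}
The reflection $z\mapsto-\overline z$, combined with a change of sign of the fields, exchanges the two alternatives in Proposition \ref{prop:comparison}. Null sets are unaffected by the shift $\varphi$, so we may assume that $(b,x)$ is left-regular.
Write
\begin{equation*}
	h=H+\fh^b,\qquad \eta=\eta_{b,x}[H],\qquad\wt\eta=\eta_{\wt b,\wt x}[H+\varphi],
\end{equation*}
and let $\eta'$ be the curve in (F3).

\subsection{The field seen from the target point}
Fix a deterministic capacity time $\tau>0$ and put $K=\wt\eta[0,\tau]$.
Let $\Omega$ be the unbounded component of $\bH\setminus K$, let $g\colon\Omega\to\bH$ be the Loewner map, and let $W$ be the image of the tip $\wt\eta(\tau)$.
Put $x_\ell=\min(K\cap\bR)$, so that $x_\ell\leq\wt x\leq x$.
The \emph{left side} of $K$ is the arc of prime ends of $\Omega$ from $x_\ell$ to the tip. We include $x_\ell$ and exclude the tip.

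We use the coordinate $w=-1/(g(z)-W)$ on $\Omega$. It sends $\infty$ to $0$ and the tip to $\infty$. For some $a>0$, it sends the half line $(-\infty,x_\ell)$ to $(0,a)$ and the left side of $K$ to $[a,\infty)$.
Let $\Psi\colon\bH\to\Omega$ be the inverse map, and set
\begin{equation*}
	h^\sharp=-h\circ\Psi+\chi\arg\Psi'+\pi\chi/2,
\end{equation*}
where $\arg\Psi'=0$ on $(0,a)$.
Let $T$ be the first time at which $\eta'$ meets $K\cup\{x\}$, and let $\gamma=\Psi^{-1}\circ\eta'$ up to time $T$.

\begin{lem}
\label{lem:field}
Given $K$, the field $h^\sharp$ is a zero-boundary GFF plus the harmonic extension of a bounded measurable function $\beta$, which satisfies
\begin{equation}
\label{eq:beta}
	\beta\geq\lambda'\ \text{ on }(0,a),\qquad\beta\geq\lambda'(\kappa'/2-1)\ \text{ on }(a,\infty).
\end{equation}
Moreover, let $\fh^\beta_t$ be defined by (\ref{eq:observable}) for the curve $\gamma$ and the parameter $\kappa'$. Given $K$, the process $\fh^\beta_t(w)$ is a continuous local martingale until time $T$ or until the hull of $\gamma$ reaches $w$.
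\end{lem}

\begin{proof}
Put $\wt h=h+f=H+\varphi+\fh^{\wt b}$. Let $\wt\bP$ be the equivalent measure under which $H+\varphi$ is a zero-boundary GFF. By the Cameron--Martin formula, $d\bP/d\wt\bP$ is proportional to $\exp(H+\varphi,\varphi)_\nabla$.
Decompose $\varphi=\varphi_0+\varphi_1$, where $\varphi_0$ is the orthogonal projection onto the Cameron--Martin space of $\bH\setminus K$. Then $\varphi_1$ is harmonic off $K$ and has the same boundary values as $\varphi$.

Under $\wt\bP$, (F1) applies to $\wt h$ and $K$. The part of the density that involves $\varphi_1$ is determined by the conditioning, and the other part shifts the conditional field by $\varphi_0$.
Hence, under $\bP$ and given $K$, the restriction of $h=\wt h-f$ to $\Omega$ is a zero-boundary GFF plus
\begin{equation*}
	\fh^{\wt b}_\tau+\varphi_0-f=\fh^{\wt b}_\tau-\big(\fh^{\wt b}-\fh^b+\varphi_1\big).
\end{equation*}
The function in parentheses is bounded and harmonic in $\Omega$, and its boundary values are those of $f$.
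So $h\circ g^{-1}-\chi\arg(g^{-1})'$ has bounded boundary data. They equal $b\circ g^{-1}$ on the image of $(-\infty,x_\ell)$, and $-\lambda-f\circ g^{-1}\leq-\lambda$ on the image of the left side of $K$.

The change of variables from $g(z)$ to $w$ only adds a multiple of $\arg w$, so $\beta$ is bounded.
Since $\pi\chi/2=\lambda(1-\kappa/4)$, left-regularity and $f\geq 0$ give
\begin{align*}
	\beta&\geq\lambda(\kappa/2-1)+\lambda(1-\kappa/4)=\lambda'&&\text{on }(0,a),\\
	\beta&\geq\lambda+\lambda(1-\kappa/4)=\lambda'(\kappa'/2-1)&&\text{on }(a,\infty).
\end{align*}
This is (\ref{eq:beta}).

Before time $T$, the local sets $K$ and $\eta'[0,t]$ are at positive distance from each other, so (F2) determines the conditional mean given both.
(To stay within the scope of (F2), stop $\eta'$ when it leaves one of countably many fixed polygonal neighborhoods of $\infty$.)
Away from $\gamma$, the conditional mean of $h^\sharp$ keeps the boundary values $\beta$.
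Along $\gamma$, it has the boundary values that (F1) gives for the field (\ref{eq:dual}), transported to the coordinate $w$.
Both (\ref{eq:dual}) and $h^\sharp$ arise from $-h+\pi\chi/2$ by the coordinate change rule for $\kappa'$, with the same branch of the argument. By covariance, the conditional mean is therefore $\fh^\beta_t$.

Finally, pair $h^\sharp$ with a radially symmetric test function of mass one around $w$, and stop before the hull of $\gamma$ meets its support. This exhibits the stopped process $\fh^\beta_t(w)$ as a conditional expectation of a fixed integrable random variable.
\end{proof}

\subsection{A non-hitting lemma}
For piecewise constant data, the next lemma would follow from the usual comparison with a Bessel process (see \cite{Dub09b} and \cite[Sect.~5]{MS16}).
We argue directly with the martingale of Lemma \ref{lem:field}, which needs no regularity of $\beta$.

\begin{lem}
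\label{lem:nonhitting}
Almost surely, $\eta'$ does not make its first visit to $K$ on the left side of $K$.
\end{lem}

\begin{proof}
We condition on $K$. For $c>a$, let $E_c$ be the event that $\gamma(t)$ tends to a point of $[a,c)$ as $t\uparrow T$. It suffices to show that $E_c$ has probability zero for each rational $c>a$.

Let $G_t$ be the Loewner maps of $\gamma$, let $\xi_t$ be the driving function, and let $V_t\leq0$ be the left endpoint of the image of the hull.
Choose $M$ so large that $\beta\geq-\lambda'(1+M)$ on $(-\infty,0)$. Define $\beta^0$ to be $-\lambda'(1+M)$ on $(-\infty,0)$, $\lambda'$ on $(0,a)$, and $\lambda'(\kappa'/2-1)$ on $(a,\infty)$.
By (\ref{eq:beta}), we have $\beta\geq\beta^0$.

The difference $\fh^\beta_t-\fh^{\beta^0}_t$ is the bounded harmonic function with boundary values $\beta-\beta^0$ on the unswallowed part of $\bR$ and $0$ on the hull.
It is non-increasing in $t$, by its representation in terms of Brownian motion. Thus Lemma \ref{lem:field} shows that $\fh^{\beta^0}_t(w)$ is a local \emph{submartingale}.

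For $t<T$, the curve $\gamma$ has not met $[a,\infty)$. Since $\chi'=-(\kappa'/2-2)/\sqrt{\kappa'}$, a comparison of boundary values gives $\fh^{\beta^0}_t=\lambda'(\kappa'/2-1)+\mathrm{Im}\,F_t$, where
\begin{equation*}
	F_t(w)=-\frac{2}{\sqrt{\kappa'}}\log(G_t(w)-\xi_t)-\frac{M}{\sqrt{\kappa'}}\log(G_t(w)-V_t)+\chi'\log\frac{G_t(w)-G_t(a)}{G_t'(w)}.
\end{equation*}
The function $D_t=F_t-F_0$ extends holomorphically to a neighborhood of $[a,c]$ and is real on this interval. The last term of $F_t$ contributes $0$ to $D_t(a)$. Put
\begin{equation*}
	N_t=D_t(c)-D_t(a)=\lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_a^c\big(\fh^{\beta^0}_t-\fh^{\beta^0}_0\big)(y+\sqrt{-1}\varepsilon)\,dy .
\end{equation*}

Stop when $\gamma$ comes within distance $\delta$ of $[a,c]$, or when $\eta'$ comes within spherical distance $\delta$ of $K\cup\{x\}$. These stopping times increase to $T$ as $\delta\downarrow0$.
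Up to any one of them, Koebe's distortion theorem bounds $D_t'$ uniformly on a fixed neighborhood of $[a,c]$.
The expressions under the limit are then uniformly bounded submartingales. Hence $N$ is a continuous local submartingale on $[0,T)$.

On $E_c$, the hull at time $T$ is bounded and stays at positive distance from $c$. So $D_t(c)$ remains bounded as $t\uparrow T$.
Also, $G_t(a)-V_t$ is bounded above and is at least $a$. On the other hand, $a$ is hit or swallowed at time $T$, so $G_t(a)-\xi_t\to0$. Therefore
\begin{equation*}
	N_t=\frac2{\sqrt{\kappa'}}\log(G_t(a)-\xi_t)+O(1)\longrightarrow-\infty\qquad\text{as }t\uparrow T\text{ on }E_c.
\end{equation*}
The finite variation part of $N$ is non-decreasing, so its local martingale part also tends to $-\infty$ on $E_c$.
A continuous local martingale is a time change of Brownian motion and almost surely does not tend to $-\infty$. Thus $E_c$ is a null event.
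\end{proof}

\subsection{Proof of Proposition \ref{prop:comparison}}
Almost surely, the conclusion of Lemma \ref{lem:nonhitting} holds for all rational $\tau>0$. We work on this event and first show that $\wt\eta$ does not meet $R(\eta)$.

Suppose that $\wt\eta$ meets a component $U$ of $R(\eta)$.
Choose a point $y\notin\wt\eta$ in the interior of the real boundary interval of $U$. Then $y>x$.
Follow a simple path in $U$ from $y$ until it first meets $\wt\eta$, say at $\wt\eta(t_0)\in U$.
Take a rational $\tau<t_0$ with $\wt\eta[\tau,t_0]\subset U$, and define $K$ and $\Omega$ with this $\tau$.
Since $\wt\eta$ is simple, the path and $\wt\eta(\tau,t_0]$ together form a crosscut $C\subset U$ of $\Omega$ from the tip of $K$ to $y$.

Let $\Omega'$ be the unbounded component of $\Omega\setminus C$. Its boundary consists of $(-\infty,x_\ell)$, the left side of $K$, the closure of $C$, and $(y,\infty)$.
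By (F3), the curve $\eta'$ avoids the closure of $C$, which contains the tip.
Now $\eta'$ starts at $\infty$ and ends at $x$, and $x_\ell\leq x<y$. Hence it must meet $K$, and it does so for the first time from within $\Omega'$, that is, on the left side of $K$.
This contradicts Lemma \ref{lem:nonhitting}.

Thus each component of $R(\eta)$ is disjoint from $\wt\eta$. It is connected and borders on an interval of $(x,\infty)\subset(\wt x,\infty)$, so it lies in $R(\wt\eta)$.
We conclude that $R(\eta)\subset R(\wt\eta)$, which means $\wt\eta\preceq\eta$. \qed

\section{Proofs of Lemmas \ref{lem:Pitt} and \ref{lem:drift}}
\label{sect:lemmas}
\subsection{Proof of Lemma \ref{lem:Pitt}}
Let $P_tF(H)=\bE\big[F(e^{-t}H+\sqrt{1-e^{-2t}}H')\,\big|\,H\big]$ be the Ornstein--Uhlenbeck semigroup, where $H'$ is an independent copy of $H$.
For $t>0$, the function $P_tF$ has a Malliavin derivative $\mathcal DP_tF$ with values in $\mathcal W$, and the Wiener chaos expansion gives
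\begin{equation}
\label{eq:cov}
	\Cov(F,G)=2\int_0^\infty\bE\big[(\mathcal DP_tF,\mathcal DP_tG)_\nabla\big]dt .
\end{equation}

Let $\varphi\in C_0^\infty(\bH)$ be non-negative. The field $e^{-t}H+\sqrt{1-e^{-2t}}H'$ is again a GFF, so the hypothesis gives $P_tF(H+\varepsilon\varphi)\geq P_tF(H)$ almost surely for each $\varepsilon>0$.
Hence $(\mathcal DP_tF,\varphi)_\nabla\geq0$ almost surely.
Countably many such $\varphi$ are dense in the cone $\mathcal W_+$ of non-negative elements of $\mathcal W$. Therefore, almost surely, $(\mathcal DP_tF,v)_\nabla\geq0$ for all $v\in\mathcal W_+$. The same holds for $G$.

If $u\in\mathcal W$ satisfies $(u,v)_\nabla\geq0$ for all $v\in\mathcal W_+$, then the choice $v=\max(-u,0)$ gives $-(v,v)_\nabla\geq0$, so that $u\in\mathcal W_+$.
Thus $\mathcal DP_tG\in\mathcal W_+$, and the integrand in (\ref{eq:cov}) is non-negative. \qed

\subsection{Passage probabilities}
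Fix $k\geq1$ and an increasing function $\phi\colon\{0,1\}^{N\times k}\to[0,1]$.
For $z=(z_1,\dots,z_k)\in\bH^k$ and a tuple of chords $\underline\eta$, let $\sigma(z,\underline\eta)$ be the array of indicators of the events $z_j\in L(\eta^{(i)})$. Define
\begin{equation*}
	\Phi(z;X)=\bE_X\big[\phi(\sigma(z,\underline\eta))\big],
\end{equation*}
where under $\bP_X$ the tuple $\underline\eta$ is the $N$-SLE$(\kappa)$ started at $X$.

\begin{lem}
\label{lem:Phi}
The following hold.
\begin{enumerate}
\item $\Phi$ is non-decreasing in $X$ and jointly continuous in $(z,X)$.
\item If (\ref{eq:drifted}) is run with all $a^{(i)}=0$, under either schedule, then $\Phi(g_t(z);X_t)$ is a martingale.
\item For $\zeta\in\bH$, the probability $\bP_X[\zeta\in L(\eta^{(i)})]$ tends to $1$ as $\arg(\zeta-X_i)\to\pi$, and to $0$ as $\arg(\zeta-X_i)\to0$, uniformly in $X$.
\end{enumerate}
\end{lem}

\begin{proof}
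(1) Monotonicity is Theorem \ref{thm:mono} (1), which was deduced from Proposition \ref{prop:comparison} alone.
Continuity in $z$ holds because a given point is almost surely off the curves.
If $\max_i|X_i'-X_i|\leq\varepsilon$, then monotonicity and translation invariance give
\begin{equation*}
	\Phi(z+\varepsilon;X)\leq\Phi(z;X')\leq\Phi(z-\varepsilon;X).
\end{equation*}
Joint continuity follows.

(2) Given the past at time $t$, the images under $g_t$ of the remaining curves form an $N$-SLE$(\kappa)$ started at $X_t$.
For the common clock, this is the Markov property of (\ref{eq:Dyson}).
For the alternating clock, the growing curve is the flow line in (\ref{eq:KK}), an SLE$(\kappa,\underline\rho)$ with $\underline\rho=(2,\dots,2)$, and the statement is the Markov property of the coupling \cite[Sect.~3.4 and Proposition 4.1]{KK21}.
Since $g_t$ preserves sides, $\Phi(g_t(z);X_t)$ is the conditional expectation of $\phi(\sigma(z,\underline\eta))$.

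(3) Let $\wt b=-\lambda$ on $(-\infty,X_i)$ and $\wt b=(2N-1)\lambda$ on $(X_i,\infty)$. Then $\wt b\geq b_i$, so $\eta_{\wt b,X_i}[H]\preceq\eta_{b_i,X_i}[H]$ by Proposition \ref{prop:comparison}.
The law of the first curve is invariant under dilations about $X_i$, and this curve stays at positive distance from $X_i-1$. This gives the first limit. The second follows by reflection.
\end{proof}

\subsection{Proof of Lemma \ref{lem:drift}}
Let $(g_t,X_t)$ be the given solution and put $Z_t=g_t(z)$. We first show that
\begin{equation}
\label{eq:submart}
	\bE[\Phi(Z_n;X_n)]\geq\Phi(z;X),\qquad n=1,2,\dots.
\end{equation}

For an integer $m\geq1$, define a process $(Z^m,X^m)$ started at $(z,X)$ as follows.
On each interval $[l/m,(l+1)/m)$, it solves (\ref{eq:drifted}) with the same Brownian motions but without the drifts $a^{(i)}$.
At time $(l+1)/m$, the $i$-th particle jumps to the right by $\int_{l/m}^{(l+1)/m}a^{(i)}_sds$.
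If a jump destroys the strict ordering of the particles, we stop the process and give $\Phi$ the value $1$ from then on.
By Lemma \ref{lem:Phi}, the process $\Phi(Z^m_t;X^m_t)$ is a martingale between jumps and does not decrease at a jump. Hence $\bE[\Phi(Z^m_n;X^m_n)]\geq\Phi(z;X)$.

The noise in (\ref{eq:drifted}) is additive, and the coefficients are locally Lipschitz away from collisions and from $\{Z_j\in\bR\}$.
By hypothesis, the path of $(Z,X)$ on $[0,n]$ stays in a compact subset of this region.
Gronwall's inequality shows, for almost every sample, that the approximating process is not stopped by time $n$ when $m$ is large, and that $(Z^m_n,X^m_n)\to(Z_n,X_n)$.
Continuity of $\Phi$ and bounded convergence give (\ref{eq:submart}).

We now let $n\to\infty$. The number $\pi^{-1}\arg(g_n(z_j)-X^{(i)}_n)$ is the probability that a Brownian motion from $z_j$ leaves the slit domain at time $n$ through the part of its boundary to the left of the $i$-th tip.
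Since the curves tend to infinity, this probability tends to $1$ if $z_j\in L(\wt\eta^{(i)})$, and to $0$ otherwise.
By Lemma \ref{lem:Phi} (3), we get $\Phi(Z_n;X_n)\to\phi(\sigma(z,\wt{\underline\eta}))$ almost surely. Thus
\begin{equation*}
	\bE\big[\phi(\sigma(z,\wt{\underline\eta}))\big]\geq\bE\big[\phi(\sigma(z,\underline\eta))\big]
\end{equation*}
for every $k$, every $z\in\bH^k$ and every increasing $\phi$.

Take a dense sequence $z_1,z_2,\dots$ in $\bH$. By Strassen's theorem \cite{Str65} for each $k$, and by compactness, the two infinite arrays of indicators can be coupled so that they are ordered.
These arrays determine the curves up to parametrization, so we obtain a coupling of the curves.
In this coupling, a dense subset of $L(\eta^{(i)})$ lies in $L(\wt\eta^{(i)})$. The latter set is the interior of its closure in $\bH$, and therefore $\underline\eta\preceq\wt{\underline\eta}$. \qed

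\section{Change of domain}
\label{sect:domains}
\subsection{Proof of Theorem \ref{thm:mono} (3)}
By definition, $\wt{\underline\eta}$ is the image under $g_A^{-1}$ of the $N$-SLE$(\kappa)$ started at $g_A(X)$.
We regard it as a family of curves in $\bH$ and grow it by the alternating clock, with Loewner maps $g_t$ and driving processes $X^{(i)}_t$.
Let $\psi_t=g_{g_t(A)}$ and $Y^{(j)}_t=\psi_t(X^{(j)}_t)$.

While the $i$-th curve grows, the other $X^{(j)}$ follow the Loewner flow. The process $Y^{(i)}$ drives an SLE$(\kappa,\underline\rho)$ with $\underline\rho=(2,\dots,2)$, run at speed $\psi_t'(X^{(i)}_t)^2$.
This speed is at most $1$ by Lemma \ref{lem:convex}, so the growth continues for all time. Each curve receives infinite capacity, and is therefore drawn completely.

Omitting the time index, we have
\begin{equation*}
	dY^{(i)}=\sqrt\kappa\,\psi'(X^{(i)})\,dB^{(i)}+\psi'(X^{(i)})^2\sum_{j\neq i}\frac{2\,dt}{Y^{(i)}-Y^{(j)}}.
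\end{equation*}
We also have $(\partial_t\psi)(X^{(i)})=-3\psi''(X^{(i)})$ by \cite[Sect.~5]{LSW03}.
It\^o's formula, applied to the inverse of $\psi$, shows that $X^{(i)}$ solves (\ref{eq:drifted}) with
\begin{equation*}
	a^{(i)}=\Big(3-\frac\kappa2\Big)\frac{\psi''(X^{(i)})}{\psi'(X^{(i)})}
	+2\sum_{j\neq i}\left(\frac{\psi'(X^{(i)})}{\psi(X^{(i)})-\psi(X^{(j)})}-\frac1{X^{(i)}-X^{(j)}}\right),
\end{equation*}
and $a^{(j)}=0$ for $j\neq i$.

By Lemma \ref{lem:convex}, the function $\psi$ is increasing and convex on a half line containing all the $X^{(j)}$. So the first term is non-negative.
Convexity also gives $\psi(X^{(i)})-\psi(X^{(j)})\leq\psi'(X^{(i)})(X^{(i)}-X^{(j)})$. The two sides have the same sign, and hence each term in the sum is non-negative.
Lemma \ref{lem:drift} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:FKG} (3)}
Let $\mu$ be the law of the rainbow multiple SLE, and let $Q_i$ be the operator that resamples the $i$-th curve given the others. It is an orthogonal projection in $L^2(\mu)$.

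We claim that $Q_i$ preserves bounded increasing functions.
Let $\underline\eta\preceq\wt{\underline\eta}$ be two configurations, and let $D$ and $\wt D$ be the domains that they leave for the $i$-th curve.
Let $D^*$ be the domain between $\eta^{(i-1)}$ and $\wt\eta^{(i+1)}$, where a missing curve is replaced by the corresponding boundary arc.
Then $D$ is obtained from $D^*$ by removing a hull attached to its right boundary, and $\wt D$ by removing a hull attached to its left boundary. Both hulls stay away from $x_i$ and $y_i$.
Theorem \ref{thm:mono} (3) with $N=1$ and its mirror image give
\begin{equation*}
	\text{SLE}(\kappa)\text{ in }D\ \st\ \text{SLE}(\kappa)\text{ in }D^*\ \st\ \text{SLE}(\kappa)\text{ in }\wt D .
\end{equation*}
This proves the claim.

Let $F_0=F$ and $G_0=G$ be bounded and increasing. Define $F_{n+1}=Q_{i_n}F_n$ and $G_{n+1}=Q_{i_n}G_n$, where $i_n$ runs cyclically through $1,\dots,N$. All of these functions are increasing.
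The difference $\mu(F_nG_n)-\mu(F_{n+1}G_{n+1})$ is the mean of the conditional covariance of $F_n$ and $G_n$ given all curves but the $i_n$-th.
It is non-negative by Theorem \ref{thm:FKG} (1) with $N=1$. Hence $\mu(FG)\geq\mu(F_nG_n)$ for all $n$.

By Halperin's theorem \cite{Hal62}, the cyclic products of the $Q_i$ converge strongly to the projection onto the functions fixed by every $Q_i$.
These functions are constant. Indeed, conditioning $\mu$ on an event of positive probability that is fixed by every $Q_i$ preserves the resampling property, and $\mu$ is the only law with that property \cite[Theorem 1.2]{BPW21}.
Therefore $\mu(F_nG_n)\to\mu(F)\mu(G)$, and $\mu(FG)\geq\mu(F)\mu(G)$. \qed

\end{document}
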